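\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Power-saving Weyl asymptotics of Coulombic density matrices and Dirichlet's hyperbola method}
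\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $K$-particle reduced density matrix of a bound state of $N$ electrons, for arbitrary $N$ and $K$. We prove that the number of its eigenvalues larger than $1/\lambda$ is $\lambda^{3/8}$ times a polynomial in $\log\lambda$, up to a remainder smaller by a power of $\lambda$. The $\zeta$-function extends meromorphically across the point $3/8$, where it has a pole of order at most $\min\{K,N-K\}$. We express the whole principal part, hence every coefficient of the polynomial, through the restrictions of the wave function to the sets where pairs of electrons meet. The remainder estimate is new already for helium. For the two-particle density matrix we obtain a two-term formula analogous to Dirichlet's formula for the divisor function.

\medskip\noindent
\textbf{Keywords} Weyl's law $\cdot$ Reduced density matrices $\cdot$ Operator valued symbols $\cdot$ Divisor problem

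\noindent\textbf{Mathematics Subject Classification} 35P20 $\cdot$ 47B10 $\cdot$ 81V55
\end{abstract}

\section*{Introduction}

In \cite{Fr} G. Friesecke proved that the one-particle density matrix of a Coulombic ground state has infinite rank. The decay of its eigenvalues $\lambda_j$ limits the accuracy of computations with finite basis sets. For two electrons, J. Cioslowski and F. Pr\k{a}tnicki \cite{CP} found the law $j^{-8/3}$. For any number of electrons, A. V. Sobolev \cite{So1,So2} proved that $j^{8/3}\lambda_j$ has a limit and computed it. Totally antisymmetric states, for which the decay is faster, are treated by Sobolev \cite{So3} and by S. Fournais and Sobolev \cite{FS}. For the $K$-particle density matrix, $2\le K\le N-2$, P. Hearnshaw \cite{He} obtained $\lambda_j=O(j^{-1-7/(3L)})$, where $L=\min\{K,N-K\}$, and remarked that this should not be optimal. The asymptotic formula of \cite{So2} is obtained by passing to the limit in smooth approximations, and comes with no rate. To our knowledge no remainder estimate, no lower order term and no continuation of the $\zeta$-function has been published for any $N$ and $K$.

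The aim of this paper is to solve these three problems for all $N$ and $K$. Let $N\ge2$ and
\[
V(x)=-\sum_{a=1}^N\sum_{\nu=1}^{N_0}\frac{Z_\nu}{|x_a-X_\nu|}+\sum_{a<b}\frac1{|x_a-x_b|},\qquad x\in(\R^3)^N .
\]
Throughout, $\psi\in H^2(\R^{3N})$ satisfies
\[
(-\Delta+V)\psi=E\psi,\qquad \jb x^m\psi\in L^2\quad\text{for all } m .
\]
The decay holds whenever $E$ is not a threshold \cite{FH}. We fix $1\le K\le N-1$ and denote by $\Psi$ the integral operator with kernel $\psi(x_1,\dots,x_K;x_{K+1},\dots,x_N)$. The density matrix is $\Gamma=\Psi\Psi^*$. We let $\psi$ take values in the matrices of some fixed size. This covers spin. It also covers the sum over all choices of $K$ particles used in \cite{So2,He}, by taking the row formed by the permuted copies of a scalar eigenfunction.

The guiding idea is taken from U. Battisti's work \cite{Ba} on the bisingular operators of L. Rodino. There, an operator which resembles a tensor product is shown to have a $\zeta$-function with a double pole. Both Laurent coefficients are read from operator valued symbols, and the counting function has two terms and a power-saving remainder, as in Dirichlet's divisor problem.

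Let us explain why this is relevant here. By T. Kato's cusp condition \cite{Ka}, $\psi$ behaves like $1+\frac14|x_a-x_b|$ when two electrons meet, and convolution with $\frac14|x|$ on $\R^3$ has symbol $-2\pi|q|^{-4}$. Up to $L$ disjoint pairs with $a\le K<b$ can meet at the same time. So $\Psi$ resembles a tensor product of $L$ operators of order $-4$. The model for $L=2$ is the square of the Riemann function $\zeta_R$. The function
\[
\zeta_R(z)^2-\frac{2\zeta_R(z)}{z-1}+\frac1{(z-1)^2}
\]
is entire, and this determines both terms in Dirichlet's formula. We prove that $\Psi$, although it is not a product, satisfies an identity of the same form. Let $A_\ell(y)$ be the operator obtained by freezing $\ell$ such pairs at $y_1,\dots,y_\ell$ (Definition \ref{symbols}), so that $A_0=\Psi$. Put $\zeta_\ell(z)=\int\Tr|A_\ell(y)|^z\,dy$ and $c=\frac12(2\pi)^{-5/4}$. Then, for some $\delta>0$ depending only on $N$,
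\[
\sum_{\ell=0}^L\frac1{\ell!}\Big(\frac{-c}{z-3/4}\Big)^{\ell}\zeta_\ell(z)\quad\text{is holomorphic for }\Re z>\tfrac34-\delta ,
\]
and
\[
\#\{j\mid\lambda_j(\Gamma)>1/\lambda\}=\Res_{z=3/8}\frac{\lambda^z\Tr\Gamma^z}{z}+O(\lambda^{3/8-\delta/2}),\qquad\lambda\to\infty .
\]

The tools of \cite{Ba}, namely complex powers in a pseudodifferential calculus and Aramaki's Tauberian theorem, are not available here. The function $\psi$ is only Lipschitz, it is also singular at the nuclei and at multiple collisions, and the symbols are not elliptic. We replace the calculus by a bound of $\hat\psi$ by a sum over spanning trees, and we prove the identity directly for the counting functions, by a version of the hyperbola method. The tree bound is in the spirit of Weinberg's power counting \cite{We}. The decay $|q|^{-4}$ produced by a single cusp is classical, see \cite{Ki}. Other estimates for $\hat\psi$ can be found in \cite{MY,So3}. The comparison of Toeplitz and circulant matrices used in Section \ref{sec2} is a standard device in Szeg\H{o}'s theory.

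The paper is organized as follows. In Section \ref{sec1} we introduce a class of kernels which contains $\psi$ and its restrictions. In Section \ref{sec2} we study the meromorphic extension of the $\zeta$-function. Weyl's formula is stated and proved in Section \ref{sec3}. Section \ref{sec4} contains examples.

\section{Kernels of Coulomb type}\label{sec1}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $\hat u(\xi)=\int e^{-ix\cdot\xi}u(x)\,dx$. Constants $C$ in front of an estimate may depend on $\psi$. Constants $C$ appearing as exponents depend only on $N$.

Let $0\le n\le N$. An \emph{edge} is a pair of elements of $\{0,1,\dots,n\}$. If $\epsilon_1,\dots,\epsilon_n$ is the standard basis of $\Z^n$, we set $\omega_{\{0,a\}}=\epsilon_a$ and $\omega_{\{a,b\}}=\epsilon_a-\epsilon_b$ for $1\le a<b$. If $T$ is a spanning tree on $\{0,\dots,n\}$, then $(\omega_e)_{e\in T}$ is a basis of $\Z^n$. Hence every $\xi\in(\R^3)^n$ can be written uniquely as
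\[
\xi=\sum_{e\in T}q^T_e(\xi)\,\omega_e,\qquad q^T_e(\xi)\in\R^3 .
\]
We call the vectors $q_e^T(\xi)$ the \emph{flows} of $\xi$ in $T$, and we define
\[
W_T(\xi)=\prod_{e\in T}\jb{q_e^T(\xi)}^{-4},\qquad W=\sum_TW_T .
\]
Clearly $W\in L^1\cap L^\infty$, and by Peetre's inequality
\begin{equation}\label{peetre}
W(\xi+\eta)\le C\jb\eta^{4n}W(\xi).
\end{equation}

\begin{lemma}\label{exchange}
For every edge $f$ we have $W\le C\sum_{T\ni f}W_T$. Consequently
\begin{equation}\label{conv}
\int_{\R^3}|r|^{-2}W(\xi-r\omega_f)\,dr\le C\sum_{T\ni f}\jb{q_f^T(\xi)}^2W_T(\xi)\le C\jb\xi^2W(\xi).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\notin T$. Then $\omega_f=\sum_{e\in\Pi}\pm\omega_e$, where $\Pi$ is the path in $T$ joining the endpoints of $f$. Choose $e\in\Pi$ with $|q_e^T(\xi)|$ minimal and let $T'=(T\setminus\{e\})\cup\{f\}$. The flows in $T'$ are $\pm q_e^T$ on $f$ and $q_{e'}^T\pm q_e^T$ on $e'\in\Pi\setminus\{e\}$, and the others are unchanged. Thus $W_T(\xi)\le CW_{T'}(\xi)$.

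If $f\in T$, the translation by $r\omega_f$ changes only the flow on $f$. So \eqref{conv} follows from $\int|r|^{-2}\jb{q-r}^{-4}dr\le C\jb q^{-2}$.
\end{proof}

A \emph{matching} is a family $M=\{e_1,\dots,e_\ell\}$ of disjoint edges not containing $0$. For $q\in(\R^3)^\ell$ we put $q\omega=\sum_iq_i\omega_{e_i}$ and
\[
G(q)=\prod_i\jb{q_i}^{-4},\qquad g(q)=\prod_i\frac{-2\pi}{|q_i|^4},\qquad
\rho(q)=\min_{0\ne\varepsilon\in\{-1,0,1\}^\ell}\Big|\sum_i\varepsilon_iq_i\Big| .
\]

\begin{lemma}\label{match}
We have $W_T(q\omega)\le CG(q)$. If $M\not\subset T$, then $W_T(q\omega)\le CG(q)\jb{\rho(q)}^{-4}$.
\end{lemma}

\begin{proof}
Assume $|q_1|\ge\dots\ge|q_\ell|$, and let $t_1\ge\dots\ge t_n$ be the moduli of the flows of $q\omega$ in $T$. The component of $q\omega$ at an endpoint of $e_i$ is $\pm q_i$, and it is a signed sum of the flows on the edges of $T$ at that vertex. Hence each of the $2i$ endpoints of $e_1,\dots,e_i$ meets an edge with flow at least $|q_i|/n$. So $t_i\ge|q_i|/n$ for $i\le\ell$, which gives the first bound.

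Consider the edges of $T$ lying on a path which joins the endpoints of some $e_i$. Each carries a nontrivial signed sum of the $q_i$, and together they cover at least $2\ell$ vertices. If there are only $\ell$ of them, they are disjoint, each path is a single edge, and $M\subset T$. Otherwise $t_{\ell+1}\ge\rho(q)$.
\end{proof}

\begin{definition}
Let $u$ be a continuous, rapidly decreasing, matrix valued function on $\R^{3n}$. It is \emph{tree bounded} if $\|u\|_W=\sup|\hat u|/W<\infty$. In this case, for a matching $M$ with $\ell$ edges, we set
\[
\hat u_M(\eta)=(2\pi)^{-3\ell}\int_{\R^{3\ell}}\hat u(\eta+r\omega)\,dr .
\]
We say that $u$ is \emph{of Coulomb type}, with data $B>0$, $\kappa\ge4n$, $\theta>0$, if $\|u\|_W\le B$ and
\begin{equation}\label{cusp}
|\hat u(\eta+q\omega)-g(q)\hat u_M(\eta)|\le B\jb\eta^\kappa\rho(q)^{-\theta}G(q)
\end{equation}
for all nonempty matchings $M$, all $\eta$, and all $q$ with $\rho(q)\ge1$.
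\end{definition}

The integral converges by \eqref{peetre} and Lemma \ref{match}. By Fourier inversion, $\hat u_M$ is the Fourier transform of the measure $u\prod_{\{a,b\}\in M}\delta(x_a-x_b)$.

\begin{theorem}\label{psi}
For every multiindex $\gamma$, the function $x^\gamma\psi$ is tree bounded. Moreover, $\psi$ is of Coulomb type, with $\kappa$ and $\theta$ depending only on $N$.
\end{theorem}

\begin{proof}
We have $V=\sum_fV_f$, where $V_f(x)=v_f(\sum_a\omega_{f,a}x_a)$ and $|\hat v_f(r)|\le C|r|^{-2}$. If $0\notin f$, then $\hat v_f(r)=4\pi|r|^{-2}$. Furthermore
\[
\widehat{V_fu}(\xi)=(2\pi)^{-3}\int\hat v_f(r)\hat u(\xi-r\omega_f)\,dr .
\]

\emph{The tree bound.} Let $\mathcal W\subset L^2$ be the Banach space of the functions $u$ with $\hat u/W\in L^\infty$. The potential $V^t(x)=t^2V(tx)$ has the same form as $V$, with $|\hat v_f^t(r)|\le Ct|r|^{-2}$. So $(1-\Delta)^{-1}V^t$ has norm $O(t)$ on $\mathcal W$, by \eqref{conv}, and on $L^2$, by Hardy's inequality.

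Suppose that $u\in L^1\cap L^2$ and $(-\Delta+V-E)u=F$, with $|\hat F|\le C\jb\xi^2W$. Then $u_t=u(t\,\cdot)$ satisfies
\[
u_t+(1-\Delta)^{-1}\big(V^t-(1+t^2E)1_{|D|>3}\big)u_t=(1-\Delta)^{-1}\big(t^2F(t\,\cdot)+(1+t^2E)1_{|D|\le3}u_t\big).
\]
The right-hand side is in $\mathcal W$, because $\hat u$ is bounded and $\mathcal W$ is invariant under dilations. For small $t$, the operator on the left differs from the identity by at most $1/2$ in norm, both on $\mathcal W$ and on $L^2$. The Neumann series gives $u\in\mathcal W$.

We apply this to $u=x^\gamma\psi$, for which $F=-2\operatorname{div}(\psi\nabla x^\gamma)+\psi\Delta x^\gamma$, by induction on $|\gamma|$. Since $W\in L^1$, it also follows that $\psi$ is continuous and rapidly decreasing.

\emph{The estimate \eqref{cusp}.} We use induction on $\ell$. For $\ell=0$ the left-hand side of \eqref{cusp} vanishes. Let $\xi=\eta+q\omega$ and $\rho=\rho(q)\ge1$, so that $|q_i|\ge\rho$ for all $i$. We have $|q\omega|^2=2|q|^2$ and $|\hat\psi(\xi)|\le C\jb\eta^{4N}G(q)$. Therefore the equation gives
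\begin{equation}\label{eq}
2|q|^2\hat\psi(\xi)=-\sum_f\widehat{V_f\psi}(\xi)+O\big(\jb\eta^{4N+2}|q|^2\rho^{-1}G(q)\big).
\end{equation}

Let $f\notin M$. By \eqref{peetre} and \eqref{conv},
\[
|\widehat{V_f\psi}(\xi)|\le C\jb\eta^{4N}\sum_{T\ni f}\jb{q_f^T(q\omega)}^2W_T(q\omega).
\]
If $M\subset T$, then $q_f^T(q\omega)=0$. Otherwise we use the second bound of Lemma \ref{match}. In both cases the term is absorbed by the error in \eqref{eq}.

Let $f=e_i$. Put $M^i=M\setminus\{e_i\}$, and let $q^i$ be $q$ with $q_i$ omitted. Then
\[
\widehat{V_f\psi}(\xi)=(2\pi)^{-3}\int\frac{4\pi}{|q_i-r|^2}\,\hat\psi(\eta+r\omega_{e_i}+q^i\omega)\,dr .
\]
Lemma \ref{match} gives
\[
|\hat\psi(\eta+r\omega_{e_i}+q^i\omega)|\le C\jb\eta^{4N}\jb r^{-4}G(q^i),\qquad
|\hat\psi_{M^i}(\eta+r\omega_{e_i})|\le C\jb\eta^{4N}\jb r^{-4}.
\]
Let $\frac12\le R\le\rho/2$. The region $|r|>R$ is controlled by
\[
\int_{|r|>R}|q_i-r|^{-2}\jb r^{-4}dr\le C|q_i|^{-2}R^{-1}.
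\]
For $|r|\le R$ we write $|q_i-r|^{-2}=|q_i|^{-2}(1+O(R/\rho))$ and apply \eqref{cusp} for $M^i$, noting that $\rho(q^i)\ge\rho$. Finally, $(2\pi)^{-3}\int\hat\psi_{M^i}(\eta+r\omega_{e_i})\,dr=\hat\psi_M(\eta)$ and $4\pi|q_i|^{-2}g(q^i)=-2|q_i|^2g(q)$. We obtain
\[
\widehat{V_{e_i}\psi}(\xi)=-2|q_i|^2g(q)\hat\psi_M(\eta)+O\Big(\jb\eta^\kappa|q_i|^2G(q)\big(R^{-1}+R\rho^{-1}+R^{\kappa+3}\rho^{-\theta}\big)\Big),
\]
where $\kappa,\theta$ are the exponents for $\ell-1$. We take for $2R$ a small power of $\rho$, sum over $i$, and divide \eqref{eq} by $2|q|^2$.
\end{proof}

\begin{lemma}\label{stable}
Let $u$ be tree bounded.
\begin{itemize}
\item[i)] If $\varphi$ is a Schwartz function, then $\|\varphi u\|_W\le C\|u\|_W\int\jb\eta^{4n}|\hat\varphi|$. If $u$ is of Coulomb type with data $B,\kappa,\theta$, then so is $\varphi u$, with $B$ replaced by $CB\int\jb\eta^\kappa|\hat\varphi|$.
\item[ii)] Let $v$ be obtained from $u$ by setting one variable equal to $y\in\R^3$. Then $\|v\|_W\le C\|u\|_W$. If $u$ is of Coulomb type with data $B,\kappa,\theta$, then so is $v$, with data $CB,\kappa,\theta'$, where $\theta'$ depends only on $\kappa,\theta$. The constants do not depend on $y$.
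\end{itemize}
\end{lemma}

\begin{proof}
Part i) follows from \eqref{peetre}, since $\hat u$ and $\hat u_M$ are both convolved with $(2\pi)^{-3n}\hat\varphi$.

For ii), let $v(x')=u(x',y)$. Then $\hat v(\xi')=(2\pi)^{-3}\int e^{iy\cdot\xi_n}\hat u(\xi',\xi_n)\,d\xi_n$, and the same formula relates $\hat v_M$ to $\hat u_M$. Let $f=\{0,n\}$. If $f\in T$, let $T/f$ be the tree obtained by identifying $n$ with $0$. By Lemma \ref{exchange},
\begin{equation}\label{contract}
W(\xi',\xi_n)\le C\sum_{T\ni f}W_{T/f}(\xi')\,\jb{\xi_n+q_f^T(\xi',0)}^{-4}.
\end{equation}
Integration in $\xi_n$ gives the first claim.

Now let $M$ be a matching in $\{1,\dots,n-1\}$ and $R\ge1$. If $M\subset T$, then $q_f^T(q\omega,0)=0$. If $M\not\subset T$, then $M\not\subset T/f$. So \eqref{peetre}, \eqref{contract} and Lemma \ref{match} yield
\[
\int_{|\xi_n|>R}|\hat u(\eta'+q\omega,\xi_n)|\,d\xi_n\le CB\jb{\eta'}^{4n}G(q)\big(R^{-1}+\rho(q)^{-4}\big).
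\]
They also yield
\[
\int\jb{\xi_n}^{1/2}|\hat u_M(\eta',\xi_n)|\,d\xi_n\le CB\jb{\eta'}^{4n}\int G(r)\jb r^{1/2}dr\le CB\jb{\eta'}^{4n}.
\]
For $|\xi_n|\le R$ we use \eqref{cusp}. The total error is at most
\[
CB\jb{\eta'}^\kappa G(q)\big(R^{\kappa+3}\rho(q)^{-\theta}+R^{-1/2}+\rho(q)^{-4}\big),
\]
and we choose $R=\rho(q)^{\theta/(2\kappa+6)}$.
\end{proof}

Suppose now that $n=K+K'$, where in this definition and in Section \ref{sec2} we allow any $K,K'\ge0$ for a general kernel. We denote by $\Op(u)$ the integral operator with kernel $u(x_1,\dots,x_K;x_{K+1},\dots,x_n)$.

\begin{definition}\label{symbols}
Let $0\le\ell\le\min\{K,K'\}$ and $y\in(\R^3)^\ell$. For injections
\[
\sigma:\{1,\dots,\ell\}\to\{1,\dots,K\},\qquad\tau:\{1,\dots,\ell\}\to\{K+1,\dots,n\},
\]
let $u_{\sigma\tau}(y)$ be the function of the remaining $(K-\ell)+(K'-\ell)$ variables, in their natural order, obtained by setting $x_{\sigma(i)}=x_{\tau(i)}=y_i$. The \emph{$\ell$-th symbol} of $u$ is the block operator
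\[
A^u_\ell(y)=\big(\Op(u_{\sigma\tau}(y))\big)_{\sigma,\tau}.
\]
We set $A_\ell^u=0$ for larger $\ell$, and $A_\ell=A_\ell^\psi$.
\end{definition}

Thus $A_0^u=\Op(u)$, and integrals over $y$ are omitted when $\ell=0$. The kernel of $A_k^u(y)$ is again a matrix valued function. Its $\ell$-th symbol at $y'$ is $A^u_{k+\ell}(y,y')$, up to the ordering of the blocks.

\section{The $\zeta$-function of kernels of Coulomb type}\label{sec2}

From now on $p=3/4$ and $w\in(p,1]$. Constants depending on $w$ are denoted by $C_w$. For a compact operator $A$ with singular values $s_j(A)$ we write
\[
\cN(s;A)=\#\{j\mid s_j(A)>s\},\qquad\zeta(A,z)=\sum_js_j(A)^z .
\]
We shall use the inequalities of Ky Fan and Rotfel'd, see \cite[Ch.~11]{BS} and \cite{Ro}:
\begin{equation}\label{fan}
\cN(s+t;A+A')\le\cN(s;A)+\cN(t;A'),\qquad\zeta\Big(\sum_iA_i,w\Big)\le\sum_i\zeta(A_i,w).
\end{equation}
In particular, for a matrix, $\zeta(A,w)$ is at most the sum of the $w$-th powers of the moduli of the entries. Moreover $\cN(s;A)\le s^{-w}\zeta(A,w)$, and by H\"older's inequality $\zeta(A,w)\le(\operatorname{rank}A)^{1-w/2}\|A\|_{HS}^w$.

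Let $\Lambda\ge2$ be an integer, $\Omega=(-\pi\Lambda,\pi\Lambda)^3$ and $\cL=\Lambda^{-1}\Z^3$. If $u$ is supported in $\Omega^n$, then $\Op(u)$ has the same singular values as the matrix of its Fourier coefficients,
\begin{equation}\label{matrix}
a(\xi)=(2\pi\Lambda)^{-3n/2}\hat u(\xi),\qquad\xi\in\cL^n .
\end{equation}
Here $(\xi_1,\dots,\xi_K)$ is the row index and $(\xi_{K+1},\dots,\xi_n)$ is the column index.

An edge is \emph{crossing} if it joins $\{1,\dots,K\}$ to $\{K+1,\dots,n\}$. For $b\ge1$, let $\cM_b$ be the set of the points $\eta+q\omega$, where $M$ is a possibly empty matching of crossing edges, $q$ and $\eta$ have components in $\cL$, and $|\eta|\le b$.

\begin{lemma}\label{rank}
Let $a$ be a matrix with $|a|\le BW$ on $\cL^n$. Then $\zeta(a,w)\le C_wB^w\Lambda^{3n}$. If moreover $a=0$ on $\cM_b$, then $\zeta(a,w)\le C_wB^w\Lambda^{3n}b^{-1}$.
\end{lemma}

\begin{proof}
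The first bound follows by summing over the entries, since $4w>3$.

For the second, write $a=\sum_TaW_T/W$. Split the term of index $T$ into the pieces on which $2^{k_e}\le\jb{q_e^T}<2^{k_e+1}$ for all $e\in T$, and put $|k|=\sum_ek_e$. The square of the Hilbert--Schmidt norm of a piece is at most $CB^2\Lambda^{3n}2^{-5|k|}$.

Suppose that a piece does not vanish at $\xi$. As $\xi\notin\cM_b$, the edges with $|q_e^T(\xi)|>b/(2n)$ do not form a matching of crossing edges. There are two cases.
\begin{itemize}
\item One of these edges, $e$, is not crossing. Then either the row index or the column index does not depend on $q_e^T$.
\item Two of them, $e$ and $e'$, are crossing and have a common vertex, say with $k_e\le k_{e'}$. Then either the row index or the column index depends on $q_e^T,q_{e'}^T$ only through their sum.
\end{itemize}
In both cases the piece has rank at most $C\Lambda^{3n}2^{3(|k|-k_e)}$, and $b\le C2^{k_e}$. Its $\zeta$-function at $w$ is therefore at most $CB^w\Lambda^{3n}2^{(3-4w)|k|}b^{-3/2}$. It remains to sum over $k$ and $T$.
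\end{proof}

Fix $\chi\in C_c^\infty((-\pi,\pi)^3)$ equal to $1$ near $0$. Let $\varphi_\Lambda(x)=\prod_a\chi(x_a/\Lambda)$, and let $A_k^\Lambda$ be the symbols of $\varphi_\Lambda\psi$.

\begin{lemma}\label{tail}
For $0\le k\le L$,
\[
\int\zeta(A_k(y),w)\,dy\le C_w,\qquad\int\zeta\big(A_k(y)-A_k^\Lambda(y),w\big)\,dy\le C_w\Lambda^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\sum_{m\in\Z^{3N}}\phi(x-m)=1$, with $\phi\in C_c^\infty((-1,1)^{3N})$. Put $\psi_m=h\,\phi(\cdot-m)\psi$, where $h=1$ or $h=1-\varphi_\Lambda$. For an integer $t$, write $\psi_m$ as the product of $h\,\phi(\cdot-m)\jb x^{-2t}$ and $\jb x^{2t}\psi$. Theorem \ref{psi} and Lemma \ref{stable} give $\|(\psi_m)_{\sigma\tau}(y)\|_W\le C_t\jb m^{-2t}$.

This kernel is supported in a cube of side $2$, and it vanishes unless $y$ lies in a cube of side $2$. Translations change neither $\|\cdot\|_W$ nor singular values. So Lemma \ref{rank}, applied with $\Lambda=2$, and \eqref{fan} bound both integrals by $C_{w,t}\sum_m\jb m^{-2tw}$. For the second integral only the indices with $\jb m\ge\Lambda/C$ occur. We take $t$ large.
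\end{proof}

We now separate large and small frequencies. Let $\Lambda_i=\Lambda^{D^i}$, where $D$ is a large integer, and set
\[
R_j=\Lambda_{3j+2},\qquad b_j=\Lambda_{3j+3},\qquad m_j=\Lambda_{3j+4},\qquad\text{so that } R_j<b_j<m_j<R_{j+1}.
\]
We choose $D$, depending only on $N$, such that the finitely many quantities of the form $\Lambda_i^{C}\Lambda_{i+1}^{-1/C}$ met in the proof of Proposition \ref{model} are at most $\Lambda^{-4N}$. This is possible because the exponents in that proof depend neither on $D$ nor on $w$.

Let $\alpha\in\cL^k$, $0\le k\le N$. Let $j\ge0$ be the least integer such that no $|\alpha_a|$ lies in $(R_j,R_{j+1}]$, so that $j\le k$. The components with $|\alpha_a|>R_{j+1}$ are called \emph{fast}. If there are $\ell$ of them, $\alpha$ has \emph{type} $(j,\ell)$. Note that $\alpha$ has type $(j,\ell)$ if and only if $\ell$ components exceed $R_{j+1}$ and the others form a tuple of type $(j,0)$.

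For $u$ supported in $\Omega^n$, represent each block of $A_\ell^u(y)$ by its Fourier coefficients as in \eqref{matrix}. Keep only the rows and the columns of type $(j,0)$. We obtain a matrix $\tilde A_{j,\ell}(y)$ of size at most $C(\Lambda R_j)^{3N}$, which vanishes for $y\notin\Omega^\ell$.

For $0<t\le1$ and a function $f$ on $(0,\infty)$, define
\begin{equation}\label{J}
J_tf(s)=c\int_0^tf(s/r)\,r^{-p-1}dr=c\,s^{-p}\int_{s/t}^\infty f(r)\,r^{p-1}dr,\qquad c=\tfrac12(2\pi)^{-5/4}.
\end{equation}
These operators preserve positivity, and they commute with each other and with dilations. We put $J=J_1$ and $t_j=2\pi R_{j+1}^{-4}$. In polar coordinates one finds
\begin{equation}\label{polar}
J_{t_j}f(s)=(2\pi)^{-3}\int_{|q|>R_{j+1}}f\big(s|q|^4/2\pi\big)\,dq .
\end{equation}

\begin{proposition}\label{model}
Let $u$ be of Coulomb type, with $\kappa,\theta$ depending only on $N$, and supported in $\Omega^n$. Set $\varepsilon=1/\Lambda$ and
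\[
\mu=\sum_{j=0}^N\sum_{\ell\ge0}\frac1{\ell!}J_{t_j}^\ell f_{j,\ell},\qquad f_{j,\ell}(s)=\int\cN(s;\tilde A_{j,\ell}(y))\,dy .
\]
Then, for $\Lambda$ large and all $s>0$,
\[
\mu((1+3\varepsilon)s)-C_w\Lambda^{1-4N}s^{-w}\le\cN(s;\Op(u))\le\mu((1-3\varepsilon)s)+C_w\Lambda^{1-4N}s^{-w}.
\]
The constant $C_w$ depends on $u$ only through $B$ and the size of its values.
\end{proposition}

\begin{proof}
Call an operator $A$ \emph{negligible} if $\zeta(A,w)\le C_w\Lambda^{-4N}$. By \eqref{fan}, a sum of a bounded number of negligible operators is negligible. We shall use the following elementary count. If $1\le t\le R$, and $S$ is a ball of radius $t$ or a shell of thickness $t$ centred at $0$, then
\begin{equation}\label{thin}
\sum_{r\in S\cap\cL,\ |r|\ge R}\jb r^{-3}\le C\Lambda^3t/R .
\end{equation}
The corresponding integral is at most $Ct/R$. Let $a$ be the matrix \eqref{matrix}.

\emph{Step 1. The entries whose row and column have different types form a negligible matrix.} Put $b=\Lambda_1$. By Lemma \ref{rank} it suffices to consider entries $\xi=\eta+q\omega\in\cM_b$. For these, $|a(\xi)|\le Cb^{4N}G(q)$.

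Suppose that $\big||q_i|-R_j\big|>b$ for all $i$ and all $j\le N+1$. Then, for each such $j$, both the row and the column have exactly $\#\{i\mid|q_i|>R_j\}$ components larger than $R_j$. So they have the same type. By \eqref{thin}, the sum of $|a(\xi)|^w$ over the remaining entries is at most $C_wb^C/R_0$, which proves the claim.

Thus, up to a negligible matrix, $a$ is the orthogonal sum of its diagonal blocks of type $(j,\ell)$. The block of type $(j,0)$ is $\tilde A_{j,0}$. We fix a block with $\ell\ge1$, and write $R,b,m,R',\tilde A$ for $R_j,b_j,m_j,R_{j+1},\tilde A_{j,\ell}$.

\emph{Step 2. The block is almost a Toeplitz matrix.} Let
\[
\cC=\{q\in(\R^3)^\ell\mid R'<|q_1|<\dots<|q_\ell|\}.
\]
Let $\cE$ be the set of the entries $\xi$ of the block whose fast indices can be enumerated as $\sigma(i)\le K<\tau(i)$, $1\le i\le\ell$, in such a way that
\[
q_i=\xi_{\sigma(i)},\qquad q_i'=-\xi_{\tau(i)}\qquad\text{satisfy}\qquad q\in\overline\cC,\quad|q_i-q_i'|\le2b .
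\]
An entry of the block which lies in $\cM_b$ belongs to $\cE$. Indeed, a fast component is matched, and its partner has modulus larger than $R'-2b>R$, so it is fast too. By Lemma \ref{rank} we may discard the entries outside $\cE$.

For $\xi\in\cE$, let $\alpha,\beta$ be the tuples of the remaining row and column components, and let $M$ consist of the edges $\{\sigma(i),\tau(i)\}$. Then $\xi=\eta+q\omega$ with $|\eta|\le Cb$. Hence $|a(\xi)|\le Cb^{4N}G(q)$, and at most $Cb^C$ entries correspond to a given $q$.

Expand $\tilde A(y)=\sum_{r\in\cL^\ell}\hat A(r)e^{ir\cdot y}$ on $\Omega^\ell$. Since $\hat u_M$ is the Fourier transform of $u$ restricted to $x_{\sigma(i)}=x_{\tau(i)}$, we have
\begin{equation}\label{coeff}
(2\pi\Lambda)^{-3n/2}\hat u_M(\eta)=\hat A(q-q')_{(\sigma,\alpha),(\tau,\beta)} .
\end{equation}
Restricting the Fourier series of $u$, we also see that the entries of $\hat A(r)$ are $(2\pi\Lambda)^{-3\ell}$ times the sums of the $a(\xi)$ with $\xi_{\sigma(i)}+\xi_{\tau(i)}=r_i$ and given $\alpha,\beta$. Therefore
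\begin{equation}\label{wiener}
\sum_r\jb r^{1/2}\|\hat A(r)\|\le C\sum_{\xi\in\cL^n}\jb\xi^{1/2}W(\xi)\le C\Lambda^{3N}.
\end{equation}

Tile $\R^{3\ell}$ with the cubes $Q=q_Q+[0,m)^{3\ell}$, $q_Q\in m\Z^{3\ell}$. Call $Q$ \emph{regular} if $Q\subset\cC$ and $\rho\ge m$ on $Q$. On a regular cube, $g(q)/g(q_Q)=1+O(m/R')$. Call $q\in\cL^\ell$ \emph{good} if it lies in a regular cube which contains all the $q'$ with $\max_i|q_i-q_i'|\le2b$.

A point of $\overline\cC$ outside the regular cubes satisfies $|q_1|\le R'+Cm$, or $|q_{i+1}|-|q_i|\le Cm$ for some $i$, or $\rho(q)\le Cm$. Each condition confines one of the $q_i$ to a shell or to a ball when the others are fixed. In a regular cube, the proportion of lattice points which are not good is $O(b/m)$. So \eqref{thin} gives
\begin{equation}\label{bad}
\sum_{q\in\overline\cC\cap\cL^\ell\text{ not good}}G(q)^w\le C_w\Lambda^{3N}\Big(\frac bm+\frac m{R'}\Big),\qquad
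\int_{\cC\setminus\bigcup_{\rm reg}Q}G(q)^w\,dq\le C_w\frac m{R'} .
\end{equation}
Hence the entries of $\cE$ for which $q$ is not good are negligible. If $q$ is good, then $q,q'\in\cC$, so the labels $(q,\sigma,\alpha)$ and $(q',\tau,\beta)$ are determined by the row and by the column. By \eqref{cusp} and \eqref{coeff}, with $Q\ni q$,
\begin{equation}\label{toep}
a(\xi)=g(q_Q)\hat A(q-q')_{(\sigma,\alpha),(\tau,\beta)}+O\big(b^C(m^{-\theta}+m/R')G(q)\big).
\end{equation}
The errors in \eqref{toep} form a negligible matrix, as one sees by summing over the entries.

\emph{Step 3. The block is almost a tensor product.} For a regular cube $Q$, let $S_Q$ be the block circulant matrix, indexed by $q,q'\in Q\cap\cL^\ell$, with entries
\[
S_Q(q,q')=\sum_{r\equiv q-q'\ (\mathrm{mod}\ m),\ \max_i|r_i|\le2b}\hat A(r).
\]
If $q$ is good, this is $\hat A(q-q')$ when $\max_i|q_i-q_i'|\le2b$, and $0$ otherwise. The other rows of $\bigoplus_Qg(q_Q)S_Q$ are negligible, by \eqref{wiener} and \eqref{bad}. So our block differs from $\bigoplus_Qg(q_Q)S_Q$ by a negligible matrix.

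By the discrete Fourier transform, $S_Q$ is unitarily equivalent to
\[
\bigoplus_{y\in Y}\ \sum_{\max_i|r_i|\le2b}\hat A(r)e^{ir\cdot y},\qquad Y=\tfrac{2\pi}m\Z^{3\ell}\big/\,2\pi\Lambda\Z^{3\ell}.
\]
Extend $\tilde A$ periodically and let $\vartheta\in[0,2\pi/m)^{3\ell}$. By \eqref{wiener}, the inner sum is $\tilde A(y+\vartheta)+O(\Lambda^{3N}b^{-1/2})$ in norm. Since $\#Y=\#(Q\cap\cL^\ell)$, replacing it with $\tilde A(y+\vartheta)$ produces an error whose $\zeta$-function at $w$ is at most $C_wR^Cb^{-3/8}$. Thus, uniformly in $\vartheta$ and up to a negligible operator, the block has the same nonzero singular values as
\[
\operatorname{diag}\big(g(q_Q)\big)_{Q\text{ regular}}\otimes\bigoplus_{y\in Y}\tilde A(y+\vartheta).
\]

\emph{Step 4. Counting.} The average over $\vartheta$ of the counting function of this tensor product is
\begin{equation}\label{avg}
(2\pi)^{-3\ell}\sum_{Q\text{ regular}}\int_Qf_{j,\ell}\big(s/|g(q_Q)|\big)\,dq .
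\end{equation}
Replacing $g(q_Q)$ with $g(q)$ changes the argument by a factor between $1-\varepsilon$ and $1+\varepsilon$. We have $f_{j,\ell}(s)\le CR^Cs^{-w}$. Hence, by \eqref{bad}, extending the integral to the whole of $\cC$ costs at most $C_w\Lambda^{-4N}s^{-w}$. By symmetry and \eqref{polar}, the resulting integral is $J_{t_j}^\ell f_{j,\ell}(s)/\ell!$.

Finally, a negligible operator $A$ satisfies $\cN(\varepsilon s;A)\le C_w\Lambda^{1-4N}s^{-w}$. We apply Ky Fan's inequality to the orthogonal sum of all the blocks, and average over the parameters $\vartheta$ of all the blocks. The statement follows.
\end{proof}

We return to $\psi$. For $k\ge0$ we set
\[
\nu_k(s)=\int\cN(s;A_k(y))\,dy,\qquad\zeta_k(z)=\int\zeta(A_k(y),z)\,dy=z\int_0^\infty\nu_k(s)s^{z-1}ds .
\]
By Lemma \ref{tail}, $\nu_k(s)\le C_ws^{-w}$. Since $\|A_k(y)\|$ is bounded, $\nu_k(s)=0$ for large $s$. Hence $\zeta_k$ is holomorphic for $\Re z>p$. The next theorem is the analogue of the hyperbola method: the alternating sum removes every region in which some pair carries a large momentum.

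\begin{theorem}\label{hyper}
There exists $\delta\in(0,p)$, depending only on $N$, such that for $0\le i\le L$
\[
H_i(s):=\sum_{k=0}^{L-i}\frac{(-1)^k}{k!}J^k\nu_{i+k}(s)=O(s^{-p+\delta}),\qquad s\to0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{psi} and Lemma \ref{stable}, the kernel of $A_k^\Lambda(y)$ is of Coulomb type, uniformly in $\Lambda$ and $y$. We apply Proposition \ref{model} to it and integrate over $y\in\Omega^k$. Then we remove the cut-off by Lemma \ref{tail} and \eqref{fan}. For $\Lambda$ large we get
\begin{equation}\label{sandwich}
\mu_k((1+5\varepsilon)s)-C_w\varepsilon s^{-w}\le\nu_k(s)\le\mu_k((1-5\varepsilon)s)+C_w\varepsilon s^{-w},
\end{equation}
where
\[
\mu_k=\sum_{j=0}^N\sum_{\ell=0}^{L-k}\frac1{\ell!}J_{t_j}^\ell f_{j,k+\ell}
\]
and the $f_{j,k}$ are those of the kernel $\varphi_\Lambda\psi$. They are nonincreasing, and $0\le f_{j,k}\le C\Lambda^C$. By \eqref{sandwich}, $\mu_k(s)\le C_ws^{-w}$ uniformly in $\Lambda$.

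If $0\le f(s)\le Bs^{-w}$, then by \eqref{J} we have $J_tf(s)\le C_wBs^{-w}$ and, almost everywhere,
\begin{equation}\label{lip}
|s(J_tf)'(s)|=pJ_tf(s)+c\,t^{-p}f(s/t)\le C_wBs^{-w}.
\end{equation}
For $k\ge1$, apply $J^k$ to \eqref{sandwich} with index $i+k$, and use \eqref{lip}. This gives
\[
|J^k\nu_{i+k}(s)-J^k\mu_{i+k}(s)|\le C_w\varepsilon s^{-w}.
\]
For $k=0$, the terms of $\mu_i$ with $\ell=0$ are at most $C\Lambda^C$. To the terms with $\ell\ge1$ we can apply \eqref{lip}, because $J_{t_j}^{\ell-1}f_{j,i+\ell}\le C\mu_{i+1}$. Hence
\[
|\nu_i(s)-\mu_i(s)|\le C_w\varepsilon s^{-w}+C\Lambda^C .
\]
By the binomial formula,
\[
\sum_k\frac{(-1)^k}{k!}J^k\mu_{i+k}=\sum_j\sum_k\frac1{k!}(J_{t_j}-J)^kf_{j,i+k}.
\]
The operator $J-J_{t_j}$ is an integral over $t_j<r<1$, so its norm on $L^\infty$ is at most $Ct_j^{-p}$. The right-hand side is therefore $O(\Lambda^C)$.

We have proved that $|H_i(s)|\le C_w\Lambda^{-1}s^{-w}+C\Lambda^{C_0}$, where $C_0\ge1$ depends only on $N$. It suffices to take $\delta=p/(4C_0)$, $w=p+\delta$ and $\Lambda=\lfloor s^{-2\delta}\rfloor$.
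\end{proof}

Inverting the definition of the $H_i$ by the binomial formula, we find
\begin{equation}\label{invert}
\nu_i=\sum_{\ell=0}^{L-i}\frac1{\ell!}J^\ell H_{i+\ell}.
\end{equation}
Let $\ell_*\le L$ be the largest $\ell\ge1$ such that $A_\ell\not\equiv0$, and let $\ell_*=0$ if there is none. In other words, $\ell_*$ is the largest number of disjoint crossing pairs which can meet without $\psi$ vanishing identically.

\begin{corollary}\label{zeta}
The functions
\begin{equation}\label{h}
h_i(z)=\sum_{k=0}^{L-i}\frac1{k!}\Big(\frac{-c}{z-p}\Big)^k\zeta_{i+k}(z),\qquad0\le i\le L,
\end{equation}
extend holomorphically to $\Re z>p-\delta$. All the $\zeta_i$ extend meromorphically to this half plane, with $p$ as the only possible pole, and
\begin{equation}\label{laurent}
\zeta(\Psi,z)=\sum_{\ell=0}^{\ell_*}\frac{c^\ell}{\ell!}\,\frac{h_\ell(z)}{(z-p)^\ell}.
\end{equation}
If $\ell_*\ge1$, the pole of $\zeta(\Psi,z)$ has order exactly $\ell_*$, and
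\[
h_{\ell_*}(p)=\zeta_{\ell_*}(p)=\int\Tr|A_{\ell_*}(y)|^{3/4}dy\in(0,\infty).
\]
\end{corollary}

\begin{proof}
For $\Re z>p$, the Mellin transform turns $J$ into multiplication by $c/(z-p)$. Hence
\[
h_i(z)=z\int_0^\infty H_i(s)s^{z-1}ds .
\]
Since $H_i(s)$ vanishes for large $s$, Theorem \ref{hyper} shows that this integral converges for $\Re z>p-\delta$. The continuation of the $\zeta_i$ and formula \eqref{laurent} follow from \eqref{invert}.

We have $H_\ell=0$ for $\ell>\ell_*$, and $H_{\ell_*}=\nu_{\ell_*}\ge0$. So $h_{\ell_*}(p)$ is the stated integral, and it is finite. It is positive because $\psi$ is continuous.
\end{proof}

By \eqref{h} and \eqref{laurent}, the whole principal part of $\zeta(\Psi,z)$ is determined by the symbols $A_1,\dots,A_L$.

\section{Weyl's formula for reduced density matrices}\label{sec3}

In this section we state and prove the main result. Let $\lambda_1\ge\lambda_2\ge\dots$ be the positive eigenvalues of $\Gamma$, so that $\lambda_j=s_j(\Psi)^2$ and $\Tr\Gamma^z=\zeta(\Psi,2z)$.

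\begin{theorem}\label{main}
Let $N\ge2$ and $1\le K\le N-1$. There exists $\delta>0$, depending only on $N$, such that
\begin{equation}\label{weyl}
\#\{j\mid\lambda_j>1/\lambda\}=\lambda^{3/8}P\big(\tfrac12\log\lambda\big)+O(\lambda^{3/8-\delta/2}),\qquad\lambda\to\infty ,
\end{equation}
where $P$ is the polynomial
\begin{equation}\label{P}
P(t)=\sum_{\ell=1}^{\ell_*}\frac{c^\ell}{\ell!\,(\ell-1)!}\Big(t+\frac d{dz}\Big)^{\ell-1}\frac{h_\ell(z)}z\bigg|_{z=3/4},\qquad c=\tfrac12(2\pi)^{-5/4},
\end{equation}
and the $h_\ell$ are given by \eqref{h}. If $\ell_*\ge1$, then $P$ has degree exactly $\ell_*-1$, and its leading coefficient is
\[
\frac43\,\frac{c^{\ell_*}}{\ell_*!\,(\ell_*-1)!}\int\Tr|A_{\ell_*}(y)|^{3/4}dy>0 .
\]
\end{theorem}

\begin{proof}
The left-hand side of \eqref{weyl} is $\nu_0(s)$ with $s=\lambda^{-1/2}$. We use \eqref{invert}. The term $\ell=0$ is $O(s^{-p+\delta})$ by Theorem \ref{hyper}. For $\ell\ge1$, iterating \eqref{J} we obtain
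\[
J^\ell H_\ell(s)=\frac{c^\ell s^{-p}}{(\ell-1)!}\int_s^\infty\Big(\log\frac rs\Big)^{\ell-1}H_\ell(r)\,r^{p-1}dr .
\]
By Theorem \ref{hyper}, extending the integral to $(0,\infty)$ changes it by at most
\[
C\int_0^s\Big|\log\frac rs\Big|^{\ell-1}r^{\delta-1}dr=O(s^\delta).
\]
The extended integral is the value at $z=p$ of
\[
\Big(\log\frac1s+\frac d{dz}\Big)^{\ell-1}\int_0^\infty H_\ell(r)r^{z-1}dr=\Big(\log\frac1s+\frac d{dz}\Big)^{\ell-1}\frac{h_\ell(z)}z .
\]
This proves \eqref{weyl} and \eqref{P}. The last assertion follows from Corollary \ref{zeta}.
\end{proof}

By \eqref{laurent}, the main term in \eqref{weyl} is the residue written in the Introduction. Evaluating \eqref{weyl} on both sides of $\lambda=1/\lambda_j$, we get the following.

\begin{corollary}\label{eig}
If $\ell_*\ge1$, then
\[
j=\lambda_j^{-3/8}P\big(\tfrac12\log\lambda_j^{-1}\big)+O\big(\lambda_j^{-3/8+\delta/2}\big).
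\]
In particular, $\lambda_j$ has multiplicity $O(j^{1-\delta})$ and is of exact order $j^{-8/3}(\log j)^{8(\ell_*-1)/3}$.
\end{corollary}

\begin{remark}
The value of $\delta$ given by the proof is very small, and we do not determine the optimal one. If $\ell_*=0$, as happens when the spatial wave function is totally antisymmetric, then $P=0$. In this case Theorem \ref{main} gives only the bound $\lambda_j=O(j^{-8/3-\delta})$; for $K=1$, sharper results are in \cite{So3,FS}.
\end{remark}

\section{Examples}\label{sec4}

First we consider $K=1$ and any $N$. If $A_1\not\equiv0$, Corollary \ref{eig} gives
\[
\lambda_j=\Big(\frac{\mathsf A}j\Big)^{8/3}\big(1+O(j^{-\delta})\big),\qquad
\mathsf A=\frac{2^{-1/4}\pi^{-5/4}}3\int_{\R^3}\Tr|A_1(y)|^{3/4}dy .
\]
For the ground state of helium with spatial wave function $\psi$, the usual normalization corresponds to the kernel $\sqrt2\,\psi$, so $A_1(y)=\sqrt2\,\psi(y,y)$. The constant agrees with that of \cite{So2}, where the coefficient of $|x_1-x_2|$ equals $\psi/4$ on the diagonal. What is new is the remainder.

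Next let $K=2$ and $N\ge4$. This is the density matrix which determines the energy. By Corollary \ref{zeta}, the function $\zeta_2$ is holomorphic near $p$, and the finite part
\[
\mathrm{FP}=\lim_{z\to p}\Big(\int_{\R^3}\Tr|A_1(y)|^zdy-\frac{c\,\zeta_2(p)}{z-p}\Big)
\]
exists. The principal part of $\zeta(\Psi,z)$ is $a_2(z-p)^{-2}+a_1(z-p)^{-1}$, where
\[
a_2=\frac{c^2}2\int_{\R^6}\Tr|A_2(y)|^{3/4}dy,\qquad
a_1=c\,\mathrm{FP}-\frac{c^2}2\int_{\R^6}\Tr\big(|A_2(y)|^{3/4}\log|A_2(y)|\big)dy .
\]
Hence
\begin{equation}\label{two}
\#\{j\mid\lambda_j>1/\lambda\}=\frac23a_2\,\lambda^{3/8}\log\lambda+\Big(\frac43a_1-\frac{16}9a_2\Big)\lambda^{3/8}+O(\lambda^{3/8-\delta/2}).
\end{equation}
Formula \eqref{two} has the shape of Dirichlet's formula $x\log x+(2\gamma-1)x+O(x^{1/2})$, with $\mathrm{FP}$ in the role of Euler's constant $\gamma$. The two parts of $a_1$ correspond to the regularized trace and to the logarithmic term in the bisingular formula of \cite{Ba}. For larger $L$, the analogue of \eqref{weyl} is the divisor problem of Piltz.

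For electrons with spin $1/2$ the last symbol can be computed. Let $\psi$ be normalized and antisymmetric, let $K\le N/2$, and use the customary kernel $\binom NK^{1/2}\psi$. The $2K$-particle density at $K$ double points is
\[
\varrho(y)=\frac{N!}{(N-2K)!}\sum_{\rm spins}\int|\psi(y_1,\dots,y_K,y_1,\dots,y_K,x')|^2dx' .
\]
By antisymmetry, the block $(\sigma,\tau)$ of $A_K(y)$ is a fixed block multiplied on the left and on the right by unitary operators depending on $\sigma$ and on $\tau$ respectively. There are $K!$ choices of $\sigma$ and $(N-K)!/(N-2K)!$ choices of $\tau$. Moreover, two electrons at the same point are in the singlet state. So the fixed block times its adjoint is a multiple of the identity on the spin space, which has dimension $2^K$. It follows that $A_K(y)$ has $2^K$ singular values, all equal to $(2^{-K}\varrho(y))^{1/2}$, and
\[
\zeta_K(z)=2^{K(1-z/2)}\int_{\R^{3K}}\varrho(y)^{z/2}dy .
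\]
For $K=2$ this gives $a_2$ and the logarithmic term of $a_1$.

Finally, we give two cases in which the pole has the maximal order $L$ for every $K$. The first is a bosonic ground state, which is positive everywhere by Harnack's inequality \cite{AS}.

The second is the fermionic ground state of an ion with ten electrons and large nuclear charge $Z$. After the dilation $x\mapsto x/Z$, the repulsion has coupling $1/Z$. The Hamiltonian without repulsion has a simple, isolated fermionic ground state. It is the Slater determinant in which the five real hydrogenic orbitals $\phi_a$ of the first two shells are doubly occupied. By perturbation theory, the rescaled ground state converges to it in $L^2$, up to a phase. The convergence is locally uniform, since the Lipschitz bounds of \cite{Ka} are uniform for bounded coupling constants. At the point $(y_1\!\uparrow,y_1\!\downarrow,\dots,y_5\!\uparrow,y_5\!\downarrow)$ the limit is a nonzero multiple of $\det(\phi_a(y_i))^2$, which does not vanish identically. Hence $\ell_*=\min\{K,10-K\}$ for large $Z$.

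\begin{thebibliography}{99}

\bibitem{AS} M. Aizenman, B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, Comm. Pure Appl. Math. 35 (1982), 209--273.

\bibitem{Ba} U. Battisti, Weyl asymptotics of bisingular operators and Dirichlet divisor problem, Math. Z. 272 (2012), 1365--1381.

\bibitem{BS} M. Sh. Birman, M. Z. Solomyak, Spectral Theory of Self-Adjoint Operators in Hilbert Space, Reidel, Dordrecht, 1987.

\bibitem{CP} J. Cioslowski, F. Pr\k{a}tnicki, Universalities among natural orbitals and occupation numbers pertaining to ground states of two electrons in central potentials, J. Chem. Phys. 151 (2019), 184107.

\bibitem{FS} S. Fournais, A. V. Sobolev, Eigenvalue asymptotics for the one-particle density matrix and one-particle kinetic energy density operator, arXiv:2608.09570.

\bibitem{Fr} G. Friesecke, On the infinitude of non-zero eigenvalues of the single-electron density matrix for atoms and molecules, Proc. R. Soc. Lond. A 459 (2003), 47--52.

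\bibitem{FH} R. Froese, I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{He} P. Hearnshaw, Eigenvalue bounds for multi-particle reduced density matrices of Coulombic wavefunctions, arXiv:2412.16073.

\bibitem{Ka} T. Kato, On the eigenfunctions of many-particle systems in quantum mechanics, Comm. Pure Appl. Math. 10 (1957), 151--177.

\bibitem{Ki} J. C. Kimball, Short-range correlations and the structure factor and momentum distribution of electrons, J. Phys. A 8 (1975), 1513--1517.

\bibitem{MY} P. Ming, H. Yu, Sharp mixed spectral Barron regularity of Coulombic many-electron wave functions, arXiv:2609.00872.

\bibitem{Ro} S. Yu. Rotfel'd, Remarks on the singular numbers of a sum of completely continuous operators, Funct. Anal. Appl. 1 (1967), 252--253.

\bibitem{So1} A. V. Sobolev, Eigenvalue estimates for the one-particle density matrix, J. Spectr. Theory 12 (2022), 857--875.

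\bibitem{So2} A. V. Sobolev, Eigenvalue asymptotics for the one-particle density matrix, Duke Math. J. 171 (2022), 3481--3513.

\bibitem{So3} A. V. Sobolev, Eigenvalue estimates for the Coulombic one-particle density matrix and the kinetic energy density matrix, arXiv:2506.16178.

\bibitem{We} S. Weinberg, High-energy behavior in quantum field theory, Phys. Rev. 118 (1960), 838--849.

\end{thebibliography}

\end{document}
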